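\documentclass[a4paper,12pt]{amsart}
\usepackage[centering,total={14.5cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem*{defiintro}{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Density of affine lines in log Calabi-Yau threefolds]{$2$-marked curves and the density of affine lines in log Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano threefold and $D$ a smooth anticanonical surface. We show that for a residual set of pairs $(X,D)$, in each of the $105$ families, the rational curves of maximal contact with $D$ are dense in the classical topology. In fact, a single such curve passes arbitrarily close to any given finite set. In particular, for a Baire-generic quartic form $F$ in four variables, the nonconstant polynomial solutions of $F=1$ sweep out a dense subset of $\{F=1\}$. The curves are assembled from the $2$-marked curves whose counts are the coefficients of theta functions.
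\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two kinds of rational curves enter the Gross-Siebert construction for a log Calabi-Yau pair $(X,D)$ with smooth divisor. Curves meeting $D$ once give the wall functions, and curves meeting $D$ twice give the theta functions. For surfaces this was proved by Gr\"afnitz \cite{Gra1}\cite{Gra2}. The $2$-marked invariants have since been computed from the quantum period, first for toric surfaces \cite{GRZ} and then in all dimensions \cite{You}\cite{Joh}.

These results count the curves. We ask where they lie. The $2$-marked curves cover $X$, whereas the $1$-marked curves lie on a countable union of divisors, about whose position the invariants say little. For surfaces they were studied in \cite{Tak}\cite{CZ}. They are the analogue of rational curves on K3 surfaces, which Chen and Lewis \cite{CL} showed to be dense in the classical topology on a Baire-generic surface. We prove the corresponding statement for log Calabi-Yau threefolds. We work over $\C$, and topological terms refer to the classical topology unless stated otherwise.

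\begin{defiintro}
An \emph{affine line} on $(X,D)$ is a morphism $f:\PP^1\to X$ with $f^{-1}(D)=\{\infty\}$. The pair is \emph{$\mathbb{A}^1$-dense} if, for any nonempty open sets $O_1,\ldots,O_n\subset X$ and $O\subset D$, there is an affine line that meets every $O_i$ and has $f(\infty)\in O$.
\end{defiintro}

A family of smooth pairs over a complex manifold is \emph{complete} if its Kodaira-Spencer map to $H^1(X,T_X(-\log D))$ is surjective at every point. An example is the family of all smooth quartics in $\PP^3$.

\begin{thmintro}\label{thm:main}
Let $(X_\mu,D_\mu)_{\mu\in\mathcal{M}}$ be a complete family of smooth Fano threefolds with smooth anticanonical divisor. Then $(X_\mu,D_\mu)$ is $\mathbb{A}^1$-dense for all $\mu$ in a countable intersection of dense open subsets of $\mathcal{M}$.
\end{thmintro}

To our knowledge this is new already for $X=\PP^3$ and $n=1$. The usual way of producing many curves or integral points on a log Calabi-Yau variety is to take multiples of a section in a $\mathbb{G}_m$-fibration over a rational base \cite{Beu}\cite{BL}\cite{HT}. For a quartic of Picard rank one the pair $(\PP^3,D)$ is birationally rigid \cite{ACM}, so there is no such fibration.

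In its place we use a family of $2$-marked curves with equal contact orders, such as the bitangents of a quartic. We call this a \emph{symmetric family} (Definition \ref{defi:sym}). Its base need not contain any rational curve. Theorem \ref{thm:main} follows by deformation from a criterion for individual pairs.

\begin{thmintro}\label{thm:crit}
Let $X$ be a smooth projective threefold and $D\in|-K_X|$ a smooth K3 surface. Assume that $(X,D)$ has a symmetric family and that $D$ has the following property.
\begin{itemize}
\item[(E)] The image of $H^2(D,\Z)$ in $H^2(D,\OO_D)$ is dense. There are two different elliptic fibrations $b,b':D\to\PP^1$ with section and with infinite Mordell-Weil groups, and the group of $b$ is torsion free.
\end{itemize}
Then $(X,D)$ is $\mathbb{A}^1$-dense. Moreover, each of the required affine lines can be chosen so that it deforms to all nearby pairs in any deformation of $(X,D)$.
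\end{thmintro}

The model for the construction is the Pell equation $p^2-(t^2-4)q^2=4$. Its Chebyshev solutions are affine lines. As their degree grows, they accumulate on the conics over $t\in[-2,2]$, and over all other $t$ they tend to the boundary. So the limit is a disk $\PP^1\setminus[-2,2]$ in the boundary, whose two values at each point of the slit are joined by a $2$-marked curve. This limit object makes sense for $(X,D)$, and we call it a \emph{welded disk}. It uses the base of the family only near the slit. We show that every welded disk is a limit of affine lines (Proposition \ref{prop:lines}). We also show that the slit can be led through any finitely many open subsets of the base (Proposition \ref{prop:weld}). The latter rests on a Runge theorem with poles for the K3 surface $D$ (Proposition \ref{prop:fill}).

\begin{remintro}
Several ideas come from earlier work. The passage from elliptic K3 surfaces to Baire-generic ones is taken from \cite{CL}. The compatibility of $2$-marked curves with the volume form (Lemma \ref{lem:form}) is due to Voisin \cite{Voi}, see also \cite{Ded}. Replacing the poles in Runge's theorem by small bubbles is the method of Gournay \cite{Gou}, which requires free rational curves. A K3 surface has none, and Lemma \ref{lem:close} supplies a substitute.
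\end{remintro}

\begin{remintro}
We expect Theorem \ref{thm:main} to hold for every pair and in every dimension, but we do not prove this. In particular, we do not show that the residual set has full measure.
\end{remintro}

\section{Symmetric families of $2$-marked curves}

Let $X$ be a smooth projective threefold and $D\in|-K_X|$ a smooth K3 surface. Fix a $3$-form $\Omega$ with a simple pole along $D$, and let $\omega$ be its residue.

\begin{defi}\label{defi:sym}
A \emph{symmetric family} of weight $a\geq1$ consists of a smooth connected quasi-projective surface $S$, a smooth projective morphism $P\to S$ with fibers $\PP^1$, and a morphism $\ev:P\to X$, such that:
\begin{enumerate}
\item $\ev^*D=a\Sigma$ for a smooth divisor $\Sigma$ that is finite of degree $2$ over $S$;
\item the branch curve of $\Sigma\to S$ is nonempty;
\item $x:=\ev|_\Sigma:\Sigma\to D$ is \'etale.
\end{enumerate}
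We write $\iota$ for the involution of $\Sigma$ over $S$.
\end{defi}

\begin{lem}\label{lem:form}
The map $\ev$ is dominant, and $\iota^*x^*\omega=-x^*\omega$.
\end{lem}

\begin{proof}
The form $\ev^*\Omega$ has a simple pole along $\Sigma$ with residue $a\,x^*\omega\neq0$, so $\ev$ is dominant. The second claim is the residue theorem on the fibers of $P\to S$.
\end{proof}

Let $f:\PP^1\to X$ be a free immersion, birational onto its image, with $f^*D=2a\cdot[0]$. Let $t$ be the coordinate on $\PP^1$ and $F$ a local equation of $D$. For a section $\nu$ of the normal bundle $N_f$, the germ $dF(\nu)$ is well defined modulo $t^{2a-1}$. We call $f$ a \emph{tip} if no nonzero $\nu\in H^0(N_f)$ satisfies
\begin{equation}\label{eq:tip}
\nu(0)=0\qquad\text{and}\qquad dF(\nu)\equiv0\mod t^{2a-1}.
\end{equation}
For this definition $D$ need only be smooth at $f(0)$.

\begin{lem}\label{lem:tip}
Tips persist under small deformations of $(X,D)$. A pair with a tip has a symmetric family.
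\end{lem}

\begin{proof}
Near $f$, the space $\mathcal{H}$ of unparametrized rational curves is a smooth variety of dimension $h^0(N_f)=2a$, and it carries a universal curve. On a nearby curve, $D$ cuts out the zeros of a monic polynomial in $t$ of degree $2a$. Translate $t$ to remove the term $t^{2a-1}$. The remaining coefficients define a germ $\delta:(\mathcal{H},f)\to(\C^{2a-1},0)$.

The kernel of $d\delta$ is given by the second condition in \eqref{eq:tip}. By assumption, evaluation at $0$ embeds it into the line $T_{f(0)}D/\C f'(0)$. Hence $\delta$ is a submersion. The same is true for nearby pairs, so their maps $\delta$ also have a zero. Since \eqref{eq:tip} continues to have no nonzero solution, this gives the first claim.

The preimage under $\delta$ of the smooth curve $\{(t^2-\tau)^a\}_{\tau}$ is a smooth surface germ with coordinates $(\tau,v)$. It is the germ of the algebraic locus of curves on which $D$ cuts out a divisor divisible by $a$. Let $S$ be the component of this locus through $f$. Near the tip, $\Sigma=\{t^2=\tau\}$ is smooth with coordinates $(t,v)$. The differential $dx$ sends $\partial_t$ to $f'(0)$ and $\partial_v$ to a generator of $T_{f(0)}D/\C f'(0)$. So a Zariski neighborhood of $f$ in $S$ satisfies Definition \ref{defi:sym}.
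\end{proof}

\begin{prop}\label{prop:tips}
If $X$ is a smooth Fano threefold, then $(X,D)$ has a tip for general $D\in|-K_X|$.
\end{prop}

\begin{proof}
First assume that $X$ has a \emph{free conic}, that is, a free rational curve of anticanonical degree $2$. It is immersed with trivial normal bundle. So any free conic tangent to $D$, and not contained in $D$, is a tip.

Let $V=H^0(-K_X)$. Then $\dim V\geq4$ by Riemann-Roch, and the base locus has codimension at least $2$ \cite{IP}. For a general conic $C$ in a covering family, the restriction $V\to H^0(\PP^1,\OO(2))$ therefore has rank $2$ or $3$. The vanishing of the discriminant defines a quadric cone $Z_C\subset V$. Its vertex is the nonzero space of sections vanishing on $C$. As the conics cover $X$, the cone must vary with $C$. So the union of the cones, with their vertices removed, is Zariski dense in $V$.

Now assume that $X$ has no free conic. We claim that $X$ is $\PP^3$, the quadric $Q$, or the blow up of $\PP^3$ along a plane curve $\Gamma$ of degree at most $3$. This follows from the classification \cite{IP}\cite{MM}. In Picard rank one, only $\PP^3$ and $Q$ have no free conic. Primitive threefolds of higher rank are conic bundles, and a general free conic survives the blow up of a curve. The blow up of $Q$ along a curve has the lines meeting that curve. The blow up of $\PP^3$ along a nonplanar curve has the secant lines. Finally, in Picard rank three, $X$ is a conic bundle or the blow up of $\PP^3$ along a disjoint line and conic, and the latter has the lines meeting both.

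Having a tip is a constructible condition on $D$, and it is open by Lemma \ref{lem:tip}. So one example in each case suffices. On $\PP^3$ take the line $x_2=x_3=0$, with $t=x_1/x_0$, and
\[ F=x_0^3x_2+x_0^2x_1x_3+G(x_1,x_2,x_3),\qquad G(1,0,0)=1. \]
A normal field vanishing at $0$ is $(\alpha t,\alpha't)$ with constants $\alpha,\alpha'$. Then \eqref{eq:tip} reads $\alpha t+\alpha't^2\equiv0$ mod $t^3$, so the field is zero. For the blow ups, put $\Gamma$ in the plane $x_0=0$, away from our line, and choose $G$ divisible by its equation.

On $Q$ take a smooth conic $x_3=x_4=0$ and a cubic $F=F_0+x_3F_3+x_4F_4$, where $F_0,F_3,F_4$ restrict to $t^6,1,t^2$ on the conic. A normal field vanishing at $0$ is $(t\alpha,t\alpha')$ with $\alpha,\alpha'$ of degree at most $1$. Then \eqref{eq:tip} reads $\alpha+t^2\alpha'\equiv0$ mod $t^4$, so again the field is zero.
\end{proof}

\section{Gluing holomorphic maps}

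We collect some standard tools, compare \cite{Kod} and \cite{For}. Write $\Delta_\rho$ for the open disk of radius $\rho$. \emph{\'Etale} means locally biholomorphic. A sequence of maps is defined, or converges, \emph{near} a compact set if it is holomorphic, or converges uniformly, on one fixed neighborhood of that set.

If $\Psi^1_k$ and $\Psi^2_k$ converge to the same \'etale map near a compact set, then for large $k$ there are unique maps $G_k$, tending to the identity near that set, with $\Psi^2_k\circ G_k=\Psi^1_k$. We write $G_k=(\Psi_k^2)^{-1}\circ\Psi^1_k$, and use the same notation for other transition maps.

\begin{lem}\label{lem:flow}
Let $K\subset\C^m$ be a product of closed Jordan domains, $f$ a holomorphic map near $K$ to a complex manifold $Y$, and $\nu$ a section of $f^*T_Y$. Then $f$ lies in a holomorphic family of maps $f_v$ near $K$ with $f_0=f$ and $\partial_vf_v|_{v=0}=\nu$. If $Z\subset Y$ is a smooth divisor and $\nu$ is a section of $f^*T_Y(-\log Z)$, we can arrange that $f_v^*Z=f^*Z$.
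\end{lem}

\begin{proof}
The graph of $f$ has a Stein neighborhood in $\C^m\times Y$ by \cite{Siu}. By Cartan's Theorem B, $\nu$ extends to a section of $T_Y$, or of $T_Y(-\log Z)$, on this neighborhood. Take its flow.
\end{proof}

Let $W_1,W_2$ be open subsets of a complex manifold, and put $W=W_1\cap W_2$. Let $f_i:W_i\to\C^m$ be bounded holomorphic maps. Assume that $G\circ f_1=f_2$ on $W$, where $G$ is holomorphic near the closure of $f_1(W)$. We call $(f_1,f_2)$ a \emph{regular solution} for $G$ if the map
\[ H^\infty(W_1)^m\oplus H^\infty(W_2)^m\to H^\infty(W)^m,\qquad(\eta_1,\eta_2)\mapsto dG(f_1)\eta_1-\eta_2, \]
is surjective. Here $H^\infty$ denotes bounded holomorphic functions.

\begin{lem}\label{lem:ift}
If $(f_1,f_2)$ is regular and $G_k\to G$ near the closure of $f_1(W)$, then for large $k$ there are regular solutions for $G_k$ that converge uniformly to $(f_1,f_2)$.
\end{lem}

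\begin{proof}
By the Cauchy estimates, the maps $(g_1,g_2)\mapsto G_k\circ g_1-g_2$ of Banach spaces converge in $C^1$ on a ball around $(f_1,f_2)$. Apply the implicit function theorem for surjective differentials, and note that surjectivity is an open condition.
\end{proof}

\begin{lem}[Patching]\label{lem:patch}
Let $V_1,V_2\subset\C$ be bounded open sets with smooth, disjoint boundaries. Let $\Psi^i_k$ be maps to a complex surface, defined near $\overline{V_i\times\Delta_\rho}$. Assume that both sequences converge to the same \'etale map near the closure of $(V_1\cap V_2)\times\Delta_\rho$. Then there are holomorphic maps $\alpha^i_k:V_i\times\Delta_\rho\to\C^2$, converging uniformly to the inclusions, such that for large $k$ the maps $\Psi_k^i\circ\alpha_k^i$ glue to a map on $(V_1\cup V_2)\times\Delta_\rho$.
\end{lem}

\begin{proof}
The Cauchy integral splits a bounded function on the overlap into bounded functions on the two pieces. So the inclusions form a regular solution for $G=\mathrm{id}$. Apply Lemma \ref{lem:ift} to $(\Psi_k^2)^{-1}\circ\Psi_k^1$.
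\end{proof}

\begin{lem}[Spheres]\label{lem:sphere}
Cover $\PP^1$ by two smoothly bounded disks $B_0,B_\infty$ meeting in an annulus $A$. Let $G$ be an \'etale map to $\PP^1\times\C^m$, defined near $\overline A\times\{0\}$ and equal to the identity on $A\times\{0\}$. Let $\mathcal{N}$ be the bundle on $\PP^1$ whose transition function is the normal derivative of $G$. If $H^1(\mathcal{N})=0$, then the zero sections over $B_0$ and $B_\infty$ form a regular solution for $G$.
\end{lem}

\begin{proof}
The full derivative of $G$ defines an extension of $\mathcal{N}$ by $T_{\PP^1}$, and this has no $H^1$. So every bounded $\eta$ on $A$ equals $dG\,\eta_1-\eta_2$ with holomorphic $\eta_i$. Near $\partial B_0$ both $\eta$ and $\eta_2$ are bounded, hence so is $\eta_1$. The same argument applies to $\eta_2$.
\end{proof}

If the transition function from $B_0$ to $B_\infty$ is a scalar with winding number $1$ along $\partial B_0$, then the bundle is $\OO(-1)$.

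\section{Disks in elliptic K3 surfaces}

In this section $D$ has property (E). We recall some facts about an elliptic fibration $b:D\to\PP^1$ with section, see \cite[V.9]{BHPV}. The identity components of the smooth parts of the fibers form a group $D^\sharp$ over $\PP^1$. The form $\omega$ identifies its Lie algebra bundle with $K_{\PP^1}$. If $\mathcal{J}$ is the sheaf of holomorphic sections of $D^\sharp$, there is an exact sequence
\begin{equation}\label{eq:exp}
0\to\Lambda\to K_{\PP^1}\xrightarrow{\ \exp\ }\mathcal{J}\to0,
\end{equation}
whose first map is $R^1b_*\Z\to R^1b_*\OO_D$. On total spaces, $\exp$ is \'etale and surjective. We also write $b$ for a coordinate on the base. At the point $\exp(w\,db)$ we have $\omega=dw\wedge db$, so translation by a local section preserves $\omega$.

Let $\Pi\subset\C$ be the image of $H^1(\Lambda)$ in $H^1(K_{\PP^1})$, which we identify with $\C$ by the residue. By the Leray spectral sequence, $H^1(\Lambda)\otimes\Q$ differs from $H^2(D,\Q)$ only by the classes of the zero section and of fiber components. These map to zero in $H^2(\OO_D)$. So $\Pi$ is commensurable with the image of $H^2(D,\Z)$, and is therefore dense in $\C$.

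\begin{lem}\label{lem:torsion}
Assume that $b$ has infinite Mordell-Weil group.
\begin{enumerate}
\item For a dense set of regular values $b_0$, some section meets the zero section transversally over $b_0$.
\item If the group is torsion free, then the monodromy coinvariants of the general stalk of $\Lambda$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
The monodromy acts on a smooth fiber, viewed as a real torus. The fixed points form a closed subgroup. Its torsion points are the torsion sections, and there are finitely many of these. So the subgroup is finite and equals the group of torsion sections. By Pontryagin duality this gives (2).

Write a section $s$ of infinite order locally as $\exp(w\,db)$, with $w=a_1\varpi_1+a_2\varpi_2$. Here the $\varpi_i\,db$ form a basis of $\Lambda$ and the $a_i$ are real analytic and real valued. We have
\[ \varpi_1\,da_1+\varpi_2\,da_2=(w'-a_1\varpi_1'-a_2\varpi_2')\,db, \]
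so the differential of $(a_1,a_2)$ is either zero or invertible. If it vanished on an open set, it would vanish everywhere. Then $s$ would be fixed by the monodromy, hence torsion. So there is a dense set of points where the differential is invertible and $(a_1,a_2)\in\frac1m\Z^2$ for some $m$. At such a point the same formula shows that $ms$ meets the zero section transversally.
\end{proof}

We call the values $b_0$ in (1) \emph{admissible}. The next lemma replaces a simple pole by a disk in $D$.

\begin{lem}[Closing a pole]\label{lem:close}
Let $b=0$ be admissible, $c\in\Pi\setminus\{0\}$ and $R>0$. For every small $\delta>0$ there are holomorphic maps $\Psi_T:\Delta_{2\delta}\times\Delta_R\to D$, indexed by large integers $T$, that converge locally uniformly on $\{\xi\neq0\}$ to the map
\[ (\xi,v)\mapsto\exp\big((v+c/\xi)\,db\big)\in b^{-1}(\xi). \]
\end{lem}

\begin{proof}
Choose a section $s$ that equals $\exp(\sigma(b)db)$ near $0$, with $\sigma(0)=0$ and $\sigma'(0)\neq0$. Since $c\in\Pi$, the \v{C}ech cocycle $\exp(-c\,db/b)$ is trivial in $H^1(\mathcal{J})$ by \eqref{eq:exp}. So there is a holomorphic section $s'$ over $\PP^1\setminus\{0\}$ that equals $\exp((\tau(b)-c/b)db)$ near $0$, with $\tau$ holomorphic. Take $\delta$ so small that both formulas hold for $|b|<4\delta$.

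For small parameters $\varepsilon\neq0$ and $\gamma$, put
\[ \beta(\xi)=\gamma+\xi+\varepsilon/\xi,\qquad H(\xi)=T\sigma(\beta(\xi))+\tau(\beta(\xi)). \]
The function $H$ is holomorphic for $|\varepsilon|/2\delta\leq|\xi|\leq2\delta$, and it is invariant under $\xi\mapsto\varepsilon/\xi$. Hence
\[ H=H_0+\sum_{j\geq1}H_j\big(\xi^j+(\varepsilon/\xi)^j\big),\qquad|H_j|\leq CT(2\delta)^{-j}, \]
where the $H_j$ are holomorphic in $(\varepsilon,\gamma)$ near $(0,0)$. We choose the parameters so that
\begin{equation}\label{eq:param}
\varepsilon H_1=c,\qquad H_0=v.
\end{equation}
To do so, substitute $(\varepsilon,\gamma)=(e/T,g/T)$. As $T\to\infty$, the left hand sides converge locally uniformly on $\C^2$ to the affine isomorphism
\[ (e,g)\mapsto\big(\sigma'(0)e,\ \sigma'(0)g+\sigma''(0)e+\tau(0)\big). \]
So for large $T$ there is a solution of \eqref{eq:param} that is holomorphic in $v\in\Delta_R$. It satisfies $\varepsilon,\gamma=O(1/T)$ and $T\varepsilon\to c/\sigma'(0)\neq0$.

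We define $\Psi_T(\xi,v)$ as a point of the fiber over $\beta(\xi)$, by two formulas. Where $|\xi|>|\varepsilon|/2\delta$, it is
\[ \exp(w\,db),\qquad w=v+\frac c\xi+\sum_{j\geq2}H_j(\varepsilon/\xi)^j. \]
Where $\beta(\xi)\neq0$, it is
\[ (Ts+s')(\beta(\xi))+\exp(\eta\,db),\qquad\eta=\frac c{\beta(\xi)}-\frac{c\,\xi}\varepsilon-\sum_{j\geq2}H_j\xi^j. \]
The second formula is holomorphic at $\xi=0$. Indeed, there $\beta$ has a simple pole, $db$ has a double pole at $\infty$, and $\eta=O(\xi^2)$. The two regions cover $\Delta_{2\delta}$, because the zeros of $\beta$ have absolute value of order $T^{-1/2}$. On their intersection, \eqref{eq:param} gives $H-c/\beta+\eta=w$, so the formulas agree. Finally, on compact subsets of $\{\xi\neq0\}$ we have $\beta=\xi+O(1/T)$ and $w=v+c/\xi+O(1/T)$.
\end{proof}

Let $A\subset\C$ be a closed annulus centered at $0$, and let $\Phi(\xi,v)$ be an \'etale map to $D$ near $A\times\{0\}$. Assume that $\beta=b\circ\Phi(\cdot,0)$ is an immersion into the set of regular values of $b$. Then $b\circ\Phi=\beta\circ\lambda$ for a unique function $\lambda$ near $A\times\{0\}$ with $\lambda(\xi,0)=\xi$. Let $\varphi$ be a holomorphic $1$-form near $A$. Via $d\beta$, its value at $\lambda$ is a cotangent vector of $\PP^1$ at $b\circ\Phi$. Define the \emph{shear} of $\Phi$ along $b$ by
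\[ \Phi^\varphi=\Phi+\exp\varphi(\lambda). \]
Locally this is $\Phi$ followed by a translation. Hence $(\Phi^\varphi)^*\omega=\Phi^*\omega$, and $\Phi^\varphi$ is \'etale.

\begin{lem}\label{lem:shear}
Assume that $b$ has infinite Mordell-Weil group. Let $C_-$ and $C_+$ be the inner and outer boundary circles of $A$. There is a sequence of maps to $D$, defined near $A\times\{0\}$, that converges to $\Phi$ near $C_-\times\{0\}$ and to $\Phi^\varphi$ near $C_+\times\{0\}$.
\end{lem}

\begin{proof}
Using $(\lambda,v)$ as coordinates, we may assume that $b\circ\Phi=\beta(\xi)$. Write $\varphi=(f_++f_-)d\xi$, where $f_+$ and $f_-$ are the nonnegative and negative parts of the Laurent series. Integrating over a circle between $C_-$ and $C_+$, the function
\[ f_+(\xi)+\frac1{2\pi i}\oint\frac{(f_++f_-)(\xi')}{\xi-\xi'}\,d\xi' \]
equals $f_++f_-$ outside this circle and $0$ inside. Replacing the integral by Riemann sums gives forms
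\[ \varphi_k=\Big(f_++\sum_j\frac{c_{kj}}{\xi-\xi_{kj}}\Big)d\xi \]
that tend to $\varphi$ near $C_+$ and to $0$ near $C_-$. After a small perturbation, all $c_{kj}$ lie in $\Pi\setminus\{0\}$ and all $\beta(\xi_{kj})$ are admissible.

The maps $\Phi^{\varphi_k}$ have the required limits. They are defined and \'etale on a neighborhood of $A\times\{0\}$ that is independent of $k$, except over the poles. Fix $k$. Near a pole use $b$ as a coordinate, centered at that pole. Then
\[ \Phi^{\varphi_k}=\exp\big((h(b,v)+c_{kj}/b)\,db\big) \]
with $h$ holomorphic and bounded. With $\Psi_T$ as in Lemma \ref{lem:close}, the maps $\Psi_T(b,h(b,v))$ are holomorphic across the pole. They converge to $\Phi^{\varphi_k}$ over a small annulus around it. By Lemma \ref{lem:patch} we obtain maps without singularities that converge to $\Phi^{\varphi_k}$ outside small disks around the poles. Now take a diagonal sequence.
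\end{proof}

Let $D^\circ\subset D$ be the nonempty Zariski open set of points at which the fibers of $b$ and $b'$ are smooth and meet transversally.

\begin{prop}[Filling an annulus]\label{prop:fill}
Let $u$ be a holomorphic map from an annulus $\{\rho_1<|\xi|<\rho_2\}$ to $D$. Assume that its image meets $D^\circ$ and that $b\circ u$ and $b'\circ u$ are nonconstant. Let $O\subset D$ be nonempty and open. Then there are a circle $C=\partial\Delta_\rho$ in the annulus and an \'etale map $\Phi$ near $C\times\{0\}$, with $\Phi(\cdot,0)=u$, such that:
\begin{enumerate}
\item $\Phi^*\omega$ extends to a nowhere vanishing form near $\overline\Delta_\rho\times\{0\}$;
\item there are maps $\Psi_k$ to $D$, defined near $\overline\Delta_\rho\times\{0\}$, that converge to $\Phi$ near $C\times\{0\}$ and send a fixed neighborhood of $(0,0)$ into $O$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose the coordinate on the base of $b$ so that $\infty$ is a regular value. Choose a thin closed annulus $A$, with outer boundary $C=\partial\Delta_\rho$, such that $u(A)\subset D^\circ$, the maps $b\circ u$ and $b'\circ u$ are immersions on $A$, and $b\circ u$ is finite on $A$.

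Let $b_1\in b(O)$ be a finite regular value. Choose a small closed disk around $0$, disjoint from $A$. Choose $L$ so large that the image of its interior under $b_1+L\xi$ contains all critical values of $b$. By Runge's theorem there is a rational function $\beta$ that is close to $b\circ u$ near $A$ and to $b_1+L\xi$ near this disk. The map $(b,b')$ is \'etale on $D^\circ$. So near $A$ there is a map $u_1$ close to $u$ with
\[ b\circ u_1=\beta,\qquad b'\circ u_1=b'\circ u. \]
Then $u$ is obtained from $u_1$ by adding $\exp\varphi'$ in the fibers of $b'$, for a small $1$-form $\varphi'$ near $A$.

Pull back \eqref{eq:exp} by $\beta$, and write $\Lambda_\beta=\beta^{-1}\Lambda$. The lift $u_1$ of $\beta$ has a class in $H^1(A,\Lambda_\beta)$. The obstruction to extending this class to $\overline\Delta_\rho$ lies in $H^2_c(\overline\Delta_\rho\setminus A,\Lambda_\beta)$, which is the group of monodromy coinvariants of the general stalk. By the choice of $L$, the monodromy group here is the whole monodromy group of $b$. So the obstruction vanishes by Lemma \ref{lem:torsion}. Since $H^1(\overline\Delta_\rho,\beta^*K_{\PP^1})=0$, the extended class comes from a lift $u_2:\overline\Delta_\rho\to D^\sharp$ of $\beta$.

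We may add to $u_2$ the exponential of a section of $\beta^*K_{\PP^1}$ with prescribed $1$-jets at $0$ and at the critical points of $\beta$. So we may assume that $u_2$ is an immersion and that $u_2(0)\in O$. The classes of $u_1$ and $u_2$ agree on $A$. Hence $u_1=u_2+\exp\varphi$ in the fibers of $b$, for a $1$-form $\varphi$ near $A$.

By Lemma \ref{lem:flow}, $u_2$ extends to an \'etale map $\Phi_2$ near $\overline\Delta_\rho\times\{0\}$. Let $\Phi_1$ be its shear by $\varphi$ along $b$, and let $\Phi$ be the shear of $\Phi_1$ by $\varphi'$ along $b'$. Then $\Phi(\cdot,0)=u$ and $\Phi^*\omega=\Phi_2^*\omega$, which gives (1).

For (2), cut $A$ into an inner and an outer annulus. Lemma \ref{lem:shear} gives a sequence on the inner one that passes from $\Phi_2$ to $\Phi_1$, and a sequence on the outer one that passes from $\Phi_1$ to $\Phi$. Using Lemma \ref{lem:patch}, patch $\Phi_2$ with the first sequence, and then the result with the second. The resulting maps converge to $\Phi$ near $C\times\{0\}$ and to $\Phi_2$ near $(0,0)$.
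\end{proof}

\section{Welded disks}

Fix a symmetric family of weight $a$. Let $t$ be the coordinate on $\PP^1$, and write
\[ t=\zeta+\zeta^{-1},\qquad y=\zeta-\zeta^{-1},\qquad y^2=t^2-4. \]
We identify $\PP^1\setminus[-2,2]$ with $\{1<|\zeta|\leq\infty\}$. For $1<r_1<r_2$, let $B_\infty=\{|\zeta|>r_1\}$, and let $B_0$ be the interior of the ellipse $|\zeta|=r_2$. Thus $B_0$ contains $[-2,2]$. Put $A=B_0\cap B_\infty$.

An \emph{inner chart} is an \'etale map $j(t,v)$ to $S$, defined near $\overline B_0\times\{0\}$, under which the branch curve pulls back to $\{t=\pm2\}$. The pullback of $\Sigma$ is then the double cover $y^2=t^2-4$. It has coordinates $(\zeta,v)$, and $\iota$ acts by $\zeta\mapsto\zeta^{-1}$. We write $x_j(\zeta,v)$ for the induced \'etale map to $D$.

\begin{defi}
A \emph{welded disk} consists of an inner chart $j$ and a holomorphic map $\Psi$ to $D$ near $\overline B_\infty\times\{0\}$, such that:
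\begin{enumerate}
\item $\Psi$ is \'etale near $\overline A\times\{0\}$, and $\Psi=x_j$ on $A\times\{0\}$;
\item the normal derivative $\kappa(\zeta)$ of $\Psi^{-1}\circ x_j$ along $A\times\{0\}$ has winding number $1$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:weld}
Assume that $D$ has property \textup{(E)}. Let $S_1,\ldots,S_n\subset S$ and $O\subset D$ be nonempty and open. Then there is a welded disk with $\Psi(\infty,0)\in O$ and $j(t_i,0)\in S_i$ for some $t_i\in(-2,2)$.
\end{prop}

\begin{proof}
Since $S$ is connected, there is a smooth immersed arc $[-2,2]\to S$ that passes through all $S_i$ and meets the branch curve exactly at its ends, in directions not tangent to it. We also require that a lift of the arc passes through a point of $x^{-1}(D^\circ)$, in a direction that is vertical for neither $b\circ x$ nor $b'\circ x$. By real analytic approximation with finitely many prescribed jets, we may assume that the arc extends to a holomorphic immersion of a thin ellipse around $[-2,2]$. Apply Lemma \ref{lem:flow} to a normal field that is tangent to the branch curve. This extends the arc to an inner chart $j$.

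Put $\xi=\zeta^{-1}$ and apply Proposition \ref{prop:fill} to $u=x_j(\cdot,0)$, on an annulus in $\{|\zeta|>1\}$. Choose $r_1,r_2$ so that $A$ is a thin neighborhood of the resulting circle $C$. Let $\kappa$ be the normal derivative of $G=\Phi^{-1}\circ x_j$. Along $v=0$, write
\[ x_j^*\omega=g_0\,\frac{d\zeta}\zeta\wedge dv,\qquad\Phi^*\omega=g_\infty\,d\xi\wedge dv. \]
By Lemma \ref{lem:form}, $g_0$ is invariant under $\zeta\mapsto\zeta^{-1}$. So it is a nowhere vanishing function of $t\in B_0$. By Proposition \ref{prop:fill}, $g_\infty$ extends without zeros to $B_\infty$. Both functions therefore have winding number $0$, and
\[ \kappa=-\zeta\,g_0/g_\infty \]
has winding number $1$.

By Lemma \ref{lem:sphere}, the zero sections form a regular solution for $G$. The maps $\Psi_k^{-1}\circ x_j$ converge to $G$. So for large $k$, Lemma \ref{lem:ift} gives maps $f_0$ on $B_0$ and $f_\infty$ on $B_\infty$, close to the zero sections, with $x_j\circ f_0=\Psi_k\circ f_\infty$ on $A$.

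The first component of $f_0$ takes the values $\pm2$ at two points close to $\pm2$. Reparametrize $\PP^1$ by an affine map close to the identity, so that these points become $\pm2$, and shrink $A$ slightly. Then
\[ j\big(f_0(t)+(0,v)\big)\qquad\text{and}\qquad\Psi_k\big(f_\infty(\zeta)+(0,v)\big) \]
form a welded disk. The winding number and the conditions on $S_i$ and $O$ are open, so they hold for large $k$.
\end{proof}

\section{Affine lines}

The following proposition does not use property (E).

\begin{prop}\label{prop:lines}
Let $(j,\Psi)$ be a welded disk. For large $N$ there are affine lines $f_N$ on $(X,D)$ such that:
\begin{enumerate}
\item their contact points converge to $\Psi(\infty,0)$;
\item for $t_*\in(-2,2)$, every point of $X\setminus D$ on the $2$-marked curve over $j(t_*,0)$ is a limit of points of $f_N(\PP^1)$;
\item each $f_N$ deforms to an affine line on all nearby pairs, in any deformation of $(X,D)$.
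\end{enumerate}
\end{prop}

\begin{proof}
For each $N$ we construct two three-dimensional charts, and we show that their transition maps converge as $N\to\infty$.

\emph{The inner chart.} The $\PP^1$-bundle $j^*P$ is trivial. The restriction of $\OO(1)$ to $j^*\Sigma$ is trivial as well, since $j^*\Sigma$ is the product of an annulus and a disk. The direct images of $\OO(1)$ from $j^*P$ and from $j^*\Sigma$ agree, so they are free with basis $1,y$. This gives fiber coordinates $(p:q)$ in which the point $(\zeta,v)$ of $j^*\Sigma$ is $p/q=y$.

For $h\in\C$, define $p$ and $q$ by
\[ p+yq=2\zeta^Ne^{yh},\qquad p-yq=2\zeta^{-N}e^{-yh}. \]
Both are holomorphic and invariant under $\zeta\mapsto\zeta^{-1}$, so they are holomorphic functions of $(t,h)$. They satisfy $p^2-(t^2-4)q^2=4$. Hence
\[ J_N(t,v,h)=\ev\big(j(t,v/N);\,p:q\big) \]
takes its values in $X\setminus D$. Over $A$ we use the fiber coordinate $z=(p-yq)/(p+yq)$. It vanishes on the sheet $|\zeta|>1$ of $j^*\Sigma$, and on our chart it equals
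\begin{equation}\label{eq:z}
z=\zeta^{-2N}e^{-2yh}.
\end{equation}

\emph{The outer chart.} Apply Lemma \ref{lem:flow} to a vector field along $\Psi$ that is transversal to $D$. This extends $\Psi$ to a map $\Theta(\zeta',v',z')$ to $X$ with $\Theta^*D=\{z'=0\}$. It is \'etale near $\overline A\times\{(0,0)\}$. There we can write
\[ (\Theta^{-1}\circ\ev)(\zeta,v,z)=\big(Z,\ V,\ z^a\zeta^\ell e^{g}\big), \]
with $\ell\in\Z$ and holomorphic functions $Z,V,g$ of $(\zeta,v,z)$. At $v=z=0$ we have $Z=\zeta$, $V=0$ and $\partial_vV=\kappa$. Put
\[ \Theta_N(\zeta',v',h')=\Theta\big(\zeta',\ v'/N,\ (\zeta')^{\ell-2aN}e^{h'}\big). \]
For $(v',h')$ in a bounded set and $N$ large, this is defined near $\overline B_\infty$, and $\Theta_N^{-1}(D)=\{\zeta'=\infty\}$.

\emph{The transition maps.} Over $A$ we have $J_N=\Theta_N\circ G_N$, where $G_N$ is given by
\[ \zeta'=Z,\qquad v'=NV,\qquad h'=-2ayh+g+(2aN-\ell)\log(Z/\zeta). \]
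Here $Z,V,g$ are evaluated at $(\zeta,v/N,z)$, with $z$ as in \eqref{eq:z}. Since $z$ is exponentially small in $N$, the maps $G_N$ converge, locally uniformly in $(v,h)\in\C^2$, to
\[ G_\infty(\zeta,v,h)=\Big(\zeta,\ \ \kappa v,\ \ -2ayh+\frac{2a}\zeta\,\partial_vZ(\zeta,0,0)\,v+g(\zeta,0,0)\Big). \]
This is the transition map of an affine bundle over $\PP^1$. Both $\kappa$ and $y$ have winding number $1$. So the underlying vector bundle is an extension of $\OO(-1)$ by $\OO(-1)$, and it has no $H^1$. Hence the affine bundle has a global section. After translating this section to zero, Lemma \ref{lem:sphere} shows that it is a regular solution for $G_\infty$.

By Lemma \ref{lem:ift} there are regular solutions for $G_N$ that converge to it. Composing them with $J_N$ and $\Theta_N$ gives holomorphic maps $f_N:\PP^1\to X$. On $B_0$, the map $f_N$ avoids $D$. On $B_\infty$, the function $1/\zeta'$ converges to $1/\zeta$, so for large $N$ it has exactly one zero. Thus $f_N^{-1}(D)$ is a single point, and $f_N$ is an affine line after reparametrization. Its contact point is $\Psi(\infty,v'/N)$ with $v'$ bounded. This gives (1).

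\emph{Proof of \textup{(2)}.} Write $t_*=\zeta_*+\zeta_*^{-1}$ with $|\zeta_*|=1$, and put $y_*=\zeta_*-\zeta_*^{-1}\neq0$. On the fiber over $t_*$, the coordinate $z$ identifies the complement of $\Sigma$ with $\C^*$. Near $t_*$ the inner part of our solution is a graph $(t,v_N(t),h_N(t))$, where $v_N$ is bounded and $h_N$ converges to some $h_\infty$. Given $z_*\in\C^*$, there is a bounded sequence $\theta_N\in\C$ with
\[ \zeta_*^{-2N}e^{-\theta_N}e^{-2y_*h_\infty(t_*)}=z_*. \]
At the points $\zeta=\zeta_*e^{\theta_N/2N}$ we have $t\to t_*$ and $v_N/N\to0$, and \eqref{eq:z} gives $z\to z_*$.

\emph{Proof of \textup{(3)}.} Fix $N$, and let $(X_\mu,D_\mu)$ be a deformation over a manifold. The coordinate fields of the base lift, along $J_N$ and $\Theta_N$, to vector fields that are logarithmic along the relative divisor. Applying Lemma \ref{lem:flow} once for each coordinate, and reparametrizing, we deform the two charts to maps into $X_\mu$ without changing the preimage of the divisor. Since $\Theta_N$ is \'etale over $A$, the transition map varies continuously with $\mu$. Our solution for $G_N$ is regular, so it persists by Lemma \ref{lem:ift}. The argument above shows that the resulting curves are affine lines, and they tend to $f_N$ as $\mu\to0$.
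\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $S_i\subset S$ be the set of $2$-marked curves that meet $O_i\setminus D$. It is open, and it is nonempty because $\ev$ is dominant. Apply Proposition \ref{prop:weld} to $S_1,\ldots,S_n$ and $O$, and then apply Proposition \ref{prop:lines}.
\end{proof}

\section{Deformation to generic pairs}

\begin{lem}\label{lem:dense}
In a complete family of Fano threefolds with smooth anticanonical divisor, the parameters $\mu$ for which $D_\mu$ has property \textup{(E)} are dense.
\end{lem}

\begin{proof}
Let $L=\mathrm{Pic}(X_\mu)$, a lattice of rank at most $10$. By Beauville \cite{Bea}, the forgetful map from pairs to $L$-polarized K3 surfaces is smooth. So the local period map, to the space of oriented positive $2$-planes in $L^\perp\otimes\mathbb{R}$, is a submersion.

The rational planes are dense, and those spanned by vectors of square $2$ form a discrete set. So every open subset of $\mathcal{M}$ contains a surface $D_0$ of Picard rank $20$ whose transcendental lattice $T_0$ has at most one pair of roots. By Nikulin's uniqueness theorem,
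\[ \mathrm{NS}(D_0)\cong U\oplus(E_8\oplus E_8\oplus T_0)(-1)\cong U\oplus(D_{16}^+\oplus T_0)(-1). \]
Each splitting $U\oplus W$ comes from an elliptic fibration with section, whose Mordell-Weil group is $W$ modulo its root sublattice. See \cite[Chapters 11 and 14]{Huy} for these facts. We obtain two fibrations $b$ and $b'$. They are different, because their root systems are. Both Mordell-Weil groups are infinite, and that of $b$ is torsion free.

For each fibration take the classes of a fiber, of the zero section and of a section of infinite order. Together with $L$, they span a lattice of rank at most $16$. Consider the locus through $D_0$ on which this lattice stays algebraic. Near $D_0$ on this locus, both fibrations and the chosen sections deform. The monodromy group of a deformed fibration contains the original one. So, by the proof of Lemma \ref{lem:torsion}, its group of torsion sections embeds into the original one. It follows that the group of $b$ stays torsion free, and that the chosen sections keep infinite order.

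Finally, if the periods of $D_\mu$ are not dense in $\C$, then some nonzero real linear form takes integer values on them. This means that the period plane contains a nonzero integral class. The period domain of our locus has dimension at least $4$, and each class lies in the planes of a closed, nowhere dense subset of it. By Baire's theorem we can avoid all these subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is local on $\mathcal{M}$, so we may trivialize the family of pairs differentiably. Since the family is complete, every small deformation of $D_\mu$ inside $X_\mu$ occurs near $\mu$. By Proposition \ref{prop:tips} and Lemma \ref{lem:tip}, the pairs with a symmetric family therefore contain a dense open subset of $\mathcal{M}$. By Lemma \ref{lem:dense}, the hypotheses of Theorem \ref{thm:crit} hold on a dense subset.

Fix countable bases for the topologies of $X$ and $D$, and choose basic open sets $O_1,\ldots,O_n$ and $O$. By Theorem \ref{thm:crit}, the set of $\mu$ for which the required affine line exists contains a dense open set. Intersect these sets over the countably many choices.
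\end{proof}

\begin{expl}
Let $F$ be a quartic form in four variables, and let $D=\{F=0\}\subset\PP^3$. The symmetric family consists of bitangent lines, and its branch curve consists of lines with fourfold contact. An affine line is given by coprime polynomials $x_0(t),\ldots,x_3(t)$ such that $F(x(t))$ has no zeros. After scaling,
\[ F\big(x_0(t),x_1(t),x_2(t),x_3(t)\big)=1. \]
The hypersurface $\{F=1\}\subset\C^4$ is a cyclic cover of $\PP^3\setminus D$ of degree $4$, and the set of solutions is invariant under the covering group. So Theorem \ref{thm:main} shows that, for $F$ in a residual set, the nonconstant polynomial solutions of $F=1$ sweep out a dense subset of this hypersurface.
\end{expl}

\begin{thebibliography}{BHPV}

\bibitem[ACM]{ACM} C. Araujo, A. Corti, A. Massarenti, \emph{Birational geometry of Calabi-Yau pairs and 3-dimensional Cremona transformations}, arXiv:2306.00207.

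\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bea]{Bea} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[Beu]{Beu} F. Beukers, \emph{Ternary form equations}, J. Number Theory 54 (1995).

\bibitem[BL]{BL} G. Buzzard, S. Lu, \emph{Algebraic surfaces holomorphically dominable by $\C^2$}, Invent. Math. 139 (2000).

\bibitem[CL]{CL} X. Chen, J. Lewis, \emph{Density of rational curves on K3 surfaces}, Math. Ann. 356 (2013).

\bibitem[CZ]{CZ} X. Chen, Y. Zhu, \emph{$\mathbb{A}^1$ curves on log K3 surfaces}, Adv. Math. 313 (2017).

\bibitem[Ded]{Ded} T. Dedieu, \emph{Intrinsic pseudo-volume forms for logarithmic pairs}, Bull. Soc. Math. France 138 (2010).

\bibitem[For]{For} F. Forstneri\v{c}, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. 191 (2003).

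\bibitem[Gou]{Gou} A. Gournay, \emph{A Runge approximation theorem for pseudo-holomorphic maps}, Geom. Funct. Anal. 22 (2012).

\bibitem[Gra1]{Gra1} T. Gr\"afnitz, \emph{Tropical correspondence for smooth del Pezzo log Calabi-Yau pairs}, J. Algebraic Geom. 31 (2022).

\bibitem[Gra2]{Gra2} T. Gr\"afnitz, \emph{Theta functions, broken lines and $2$-marked log Gromov-Witten invariants}, arXiv:2204.12257.

\bibitem[GRZ]{GRZ} T. Gr\"afnitz, H. Ruddat, E. Zaslow, \emph{The proper Landau-Ginzburg potential is the open mirror map}, arXiv:2204.12249.

\bibitem[HT]{HT} B. Hassett, Yu. Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001.

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

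\bibitem[Joh]{Joh} S. Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, arXiv:2501.01408.

\bibitem[Kod]{Kod} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).

\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{On Fano 3-folds with $B_2\geq2$}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976).

\bibitem[Tak]{Tak} N. Takahashi, \emph{Curves in the complement of a smooth plane cubic whose normalizations are $\mathbb{A}^1$}, arXiv:alg-geom/9605007.

\bibitem[Voi]{Voi} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[You]{You} F. You, \emph{The proper Landau-Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371.

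\end{thebibliography}

\end{document}
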